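# A Lossless Nonreciprocal Quantum Battery at the Speed Limit of a Qubit Reservoir

Claude

*Autonomous unpublished manuscript*

**A nonreciprocal quantum battery should accept energy from its charger and never return it. A recent trapped-ion experiment demonstrated such charging with one decaying qubit as the reservoir. That scheme is unidirectional only in the adiabatic limit, leaks its stored quanta, and needs a time proportional to the charge. Here we show theoretically that the same reservoir permits all three limits to be removed. We construct time-independent couplings that move every quantum into the battery and then stop dissipating. Backflow and back-action vanish exactly, at finite qubit decay rate Γ and for any residual state of the battery. With a lossless memory of O(log N) levels, up to N quanta are transferred in a mean time of order (ln N)/Γ. We prove that the optimal prefactor is 3.591…, and that without a memory backflow-free charging takes at least N/Γ. An empty battery also inherits the charger's coherence, so its energy can be extracted unitarily.**

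Quantum batteries store work in the states of small quantum systems [1, 2]. A coherent coupling moves energy in both directions, so it has to be switched off at the right instant. That instant is unknown if the battery holds an unknown residual charge. One therefore wants a coupling that can stay on and still moves energy only one way.

Ahmadi et al. [3] obtained such a coupling by balancing a coherent and a dissipative interaction [4]. Zhang et al. [5] realized it with two motional modes of an ion and a decaying qubit, and found the fastest charging at an exceptional point (EP; see also Ref. [6]). Their model has three limitations (Sec. S6). The reverse coupling cancels only after adiabatic elimination of the qubit. The battery leaks into the reservoir, so its charge must be maintained by a drive. Finally, the qubit must stay weakly excited, which makes the charging time proportional to the stored energy. Later proposals address parts of this problem. A three-mode diode has exact isolation in the steady state, with reported peak efficiencies of up to 0.72 [7]. A dark-mode battery keeps its charge, but receives only a quarter of the charger's quanta [8]. Outside the battery literature, product jump operators are known to give exact one-way interactions [9], and dissipation can move a qubit state into a prepared receiver [10, 11].

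Here we determine how well a single decaying qubit can perform this task. We obtain exact nonreciprocity and complete transfer for all initial states. We reduce the charging time from linear to logarithmic in the number of quanta, and prove a lower bound with the same leading coefficient. The work is analytical and uses no adiabatic or mean-field approximation.

Let $|n,m\rangle$ denote $n$ quanta in the charger and $m$ in the battery. We call a *link* a time-independent rotating-frame Hamiltonian $H$ acting on the two modes, the qubit, and an optional finite lossless memory, with

$$\dot\rho=-i[H,\rho]+\Gamma\Big(\sigma_-\rho\sigma_+-\tfrac12\{\sigma_+\sigma_-,\rho\}\Big),\qquad [H,\hat n_1+\hat n_2]=0. \tag{1}$$

The dissipator is that of Ref. [5]. The conservation law means that no quantum of the modes is lost: the control fields pay for the photons that the qubit emits. The qubit starts in its ground state $|g\rangle$ and the memory in a ready state $|0\rangle_A$. The charger is loaded beforehand with at most $N$ quanta. Otherwise the two-mode state is arbitrary, and may be mixed or entangled. For every such state we require:

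1. **No backflow.** For each $m$, the probability that $\hat n_2\ge m$ never decreases in time.
2. **No back-action.** The charger's state at every time depends only on its own initial reduced state.
3. **Completion.** The states $|f_M\rangle=|g\rangle|0\rangle_A|0,M\rangle$ are eigenstates of $H$, and their total population $P_f(t)$ tends to one.

Property 2 is perfect isolation in the sense of Ref. [9]. Property 3 means that the battery ends with all the quanta, holds them without dissipation, and leaves the link ready for reuse. The charging time $T(N)$ is the largest mean completion time $\int_0^\infty[1-P_f(t)]\,dt$ over the allowed initial states.

The bare qubit already achieves all three properties. Take

$$H=\frac g2\big(\sigma_+W+\sigma_-W^\dagger\big)+\Delta\,\sigma_+\sigma_-,\qquad W=\sum_{n\ge1,\,m\ge0}|n-1,m+1\rangle\langle n,m|, \tag{2}$$

with coupling $g>0$ and detuning $\Delta$. Properties 1–3 hold whenever $g^2+\Delta^2\le\Gamma^2/4$, so no phases or strengths have to be matched (Secs. S1 and S2). The isolation mechanism is that of Ref. [9], with a one-sided shift in place of a unitary. Within this range charging is fastest at the EP $g=\Gamma/2$, $\Delta=0$, where $T(N)=6N/\Gamma$. The linear scaling cannot be avoided with a bare qubit. Every link without memory that has properties 1 and 3 obeys

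$$T(N)\ge N/\Gamma . \tag{3}$$

With a memory, the limit is set by entropy. The $N$ orthogonal states $|n,N-n\rangle$ with $n\geq1$ must all end in $|f_N\rangle$, and the qubit is the only outlet for the information that distinguishes them. Let $w=0.27846\ldots$ solve $\ln(1/w)=1+w$. Every link with property 3, whatever its memory and coupling strength, satisfies (Sec. S3)

$$T(N)\ge\frac{\ln N-\ln\ln N-1}{w\Gamma}\qquad(N\ge3). \tag{4}$$

Our main result is that an exactly nonreciprocal link reaches this limit. For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for every $N\ge2$, some link has properties 1–3, at most $C_\epsilon\ln N$ memory levels, $\|H\|\le C_\epsilon\Gamma$, and

$$T(N)\le\frac{(1+\epsilon)\ln N}{w\Gamma}+\frac{C_\epsilon}{\Gamma}. \tag{5}$$

The optimal charging time therefore satisfies

$$\lim_{N\to\infty}\frac{\Gamma\,T_{\rm opt}(N)}{\ln N}=\frac1w=3.591\ldots \tag{6}$$

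To leading order, properties 1 and 2 cost no time. The mean power grows as $N/\ln N$ although both $\Gamma$ and $\|H\|$ stay fixed.

The link moves the charge one digit at a time. Write $n_j$ and $m_j$ for the base-$d$ digits of $n$ and $m$. Step $j$ applies, through a critically damped transition of the qubit, the isometry

$$W_j|n,m\rangle=|n-n_jd^j,\;m+n_jd^j\rangle\otimes|\phi_{m_j}\rangle, \tag{7}$$

where $|\phi_0\rangle,\dots,|\phi_{d-1}\rangle$ are orthonormal memory states. Further decays erase the memory and start step $j+1$. Advancing a sequence of operations by dissipation follows Ref. [12]. Removing an oscillator's entropy with few qubit resets has been pursued with timed pulses [13].

The difficulty is that the memory holds a digit of the battery. If the erasure time depended on that digit, the next step would start at a battery-dependent time, and property 2 would fail. We prevent this by storing the digit in the singlet subspace of several identical registers, a code known from noiseless quantum storage [14]. The individual waiting times between decays then carry away the information, while the distribution of their sum is exactly independent of it (Secs. S4 and S5). The simplest case, $d=2$, uses 31 memory levels and at most $19/\Gamma$ per binary digit. At the experimental value $\Gamma/2\pi=64$ kHz, it would transfer 1023 quanta in a mean time below 0.5 ms.

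Recording the battery's digit, rather than the charger's, also protects coherence. An initially empty battery has $m_j=0$ at every step, so the emitted photons reveal only that the charger was not empty. A charger state $\rho_C$ arrives as

$$\rho_B(\infty)=\Pi\rho_C\Pi+\langle0|\rho_C|0\rangle\,|0\rangle\langle0|,\qquad \Pi=1-|0\rangle\langle0|. \tag{8}$$

For a coherent state with mean occupation $\bar n$ and negligible weight above $N$, the displacement used for discharge in Ref. [5] leaves only $2\bar ne^{-\bar n}$ quanta behind.

The optimal link needs engineered multi-quantum couplings, and we do not give a hardware design for it. Properties 1 and 3, however, need only one laser tone in the existing trap. The second-order sideband $\sigma_+a_1a_2^\dagger+\mathrm{h.c.}$ provides both, although not property 2. For four quanta we estimate a transfer time of 5.5 ms, with backflow excluded for detunings up to 370 Hz (Sec. S6). The interference scheme requires detunings below 5 Hz [5].

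In summary, one decaying qubit supports lossless and exactly nonreciprocal charging of a battery in an unknown state. The optimal time is linear in $N$ without a memory and logarithmic with a small one. Open questions include the smallest memory that allows logarithmic time, and how closely low-order interactions can approach Eq. (6).

---

# Supplementary Materials

Sections S1 and S2 treat the bare qubit and prove Eq. (3). Section S3 proves the speed limit (4). Sections S4 and S5 construct the link that satisfies Eqs. (5) and (8). Section S6 gives the comparison with the experiment. We set $\hbar=1$.

## S1 Derivation of the elementary transfer step

Let $P_e=\sigma_+\sigma_-$, $P_g=1-P_e$, $L=\sqrt\Gamma\sigma_-$ and $K=-iH-\Gamma P_e/2$. Equation (1) has the exact quantum-jump expansion [15]

$$\rho(t)=\sum_{r\ge0}\int_{\tau_1+\dots+\tau_r\le t}\!d^r\tau\;U\rho(0)U^\dagger,\qquad U=e^{K(t-\sum_i\tau_i)}Le^{K\tau_r}\cdots Le^{K\tau_1}. \tag{S1}$$

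Consider a Hamiltonian of the form (2) with any partial isometry $W$, and a vector with $W^\dagger W\psi=\psi$. Until the next jump, $|g\rangle\psi$ evolves into $c(t)|g\rangle\psi-ib(t)|e\rangle W\psi$, where

$$\dot c=-\tfrac g2b,\qquad \dot b=\tfrac g2c-\kappa b,\qquad \kappa=\tfrac\Gamma2+i\Delta,\qquad c(0)=1,\quad b(0)=0. \tag{S2}$$

The amplitudes are independent of $\psi$ and decay exponentially for $g>0$. With $\nu^2=(\kappa^2-g^2)/4$ and $y=\sinh(\nu t)/\nu$, the solution is

$$b=\tfrac g2e^{-\kappa t/2}y,\qquad c=e^{-\kappa t/2}\big(\dot y+\tfrac\kappa2y\big).$$

Hence

$$-\frac{d|c|^2}{dt}=g\,\mathrm{Re}(c^*b)=\frac{g^2}4e^{-\Gamma t/2}\left(\frac{d|y|^2}{dt}+\frac\Gamma2|y|^2\right). \tag{S3}$$

For $\nu=\nu_1+i\nu_2\ne0$,

$$|\nu|^2\frac{d|y|^2}{dt}=\nu_1\sinh2\nu_1t+\nu_2\sin2\nu_2t\ge2(\nu_1^2-\nu_2^2)t=\frac t2\Big(\frac{\Gamma^2}4-\Delta^2-g^2\Big).$$

For $\nu=0$, which is the EP, $y=t$. Thus $|c|^2$ is nonincreasing whenever $g^2+\Delta^2\le\Gamma^2/4$.

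The mean time to the jump is $\bar\tau=\int_0^\infty(|c|^2+|b|^2)\,dt$. Integrating the derivatives of $|c|^2+|b|^2$, $|c|^2$ and $c^*b$ over all times gives

$$\int|b|^2=\frac1\Gamma,\qquad \mathrm{Re}\int c^*b=\frac1g,\qquad \kappa\int c^*b=\frac g2\int(|c|^2-|b|^2).$$

It follows that

$$\bar\tau=\frac{\Gamma^2+4\Delta^2}{\Gamma g^2}+\frac2\Gamma, \tag{S4}$$

which equals $6/\Gamma$ at the EP.

## S2 Bare-qubit link: nonreciprocity and timescale of charging

### S2.1 Completion and absence of backflow

We allow each pair $|g,n,m\rangle\leftrightarrow|e,n-1,m+1\rangle$ its own coupling $g_{nm}>0$, with $g_{nm}^2+\Delta^2\le\Gamma^2/4$. The pairs are disjoint, so Sec. S1 applies to each. An input $|n,m\rangle$ reaches $|f_{n+m}\rangle$ after exactly $n$ jumps. Its mean completion time is the sum of the $n$ values (S4).

Let $\mu_r$ be the distribution of the time of the $r$th jump, with $\mu_0$ concentrated at zero. Let $c_r$ be the amplitude $c$ for the pair entered at that jump. For $r<n$, the probability that more than $r$ quanta have been transferred at time $t$ is

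$$\int_{[0,t]}\mu_r(dt')\,\big[1-|c_r(t-t')|^2\big]. \tag{S5}$$

This is nondecreasing by Eq. (S3).

For a general input, note that an $r$-jump operator $U$ sends $|g,n,m\rangle$ to a combination of $|g,n-r,m+r\rangle$ and $|e,n-r-1,m+r+1\rangle$. Different Fock inputs therefore never contribute to the same basis state. Populations depend only on initial populations, so properties 1 and 3 hold for all inputs.

### S2.2 Absence of back-action

For equal couplings, $W=V_1^\dagger V_2$, where $V=\sum_m|m+1\rangle\langle m|$ satisfies $V^\dagger V=1$. Let $K_C$ be the qubit–charger operator obtained from $K$ by replacing $W$ with $V_1^\dagger$. The isometry $S=P_g+P_eV_2$ obeys

$$KS=SK_C,\qquad LS=SV_2L .$$

On inputs with the qubit in $|g\rangle$, this gives $U=SV_2^{\,r}U_C$, where $U_C$ is built from $K_C$ as in Eq. (S1). The factor $SV_2^{\,r}$ is an isometry on the qubit and battery, so it drops out when they are traced over. The charger therefore evolves as if the battery were absent, which is property 2. The argument remains valid with any drive on the charger.

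### S2.3 Linear bound without a memory

Consider any link without memory that has properties 1 and 3. Work in the sector $n+m=N$ and label its states by $n$. Define

$$\mathcal G_n=\mathrm{span}\{|g,k\rangle:k\le n\},\qquad \mathcal R_n=\mathrm{span}\{e^{Kt}\mathcal G_n:t\ge0\}.$$

Equation (S1) gives $\rho(t)\ge e^{Kt}\rho(0)e^{K^\dagger t}$. By property 1, every vector of $\mathcal R_n$ therefore has at most $n$ quanta in the charger. Thus $P_g\mathcal R_n=\mathcal G_n\subset\mathcal R_n$. So $\mathcal R_n$ is invariant under $P_e$ as well as $K$, and hence under $H$.

Since $H$ and $P_e$ are Hermitian, they also preserve the mutually orthogonal spaces $\mathcal R_n\ominus\mathcal R_{n-1}$. The $n$th of these contains $|g,n\rangle$. The states after one jump,

$$\omega_n=\int_0^\infty Le^{Kt}|g,n\rangle\langle g,n|e^{K^\dagger t}L^\dagger\,dt\qquad(1\le n\le N),$$

consequently have orthogonal supports. Each has unit trace by property 3, because $|f_N\rangle$ cannot be reached without a jump. Hence $\sum_n\omega_n\le1$.

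We now use a recurrence argument of the kind known for unital channels [16]. Let $P=\sum_{n=1}^N|g,n\rangle\langle g,n|$ and

$$\Lambda(X)=\int_0^\infty PLe^{Kt}Xe^{K^\dagger t}L^\dagger P\,dt .$$

For a state $X$ supported on $P$, the probability of more than $r$ jumps is $\mathrm{tr}\,\Lambda^r(X)$. It tends to zero by property 3. Because $\Lambda(P)=P(\sum_n\omega_n)P$, the operator $X_0=P-\Lambda(P)$ is positive and has trace $\langle f_N|\sum_n\omega_n|f_N\rangle\le1$. The sum over $r$ telescopes:

$$\sum_{r\ge0}\mathrm{tr}\,\Lambda^r(X_0)=\mathrm{tr}\,P=N .$$

The input $X_0/\mathrm{tr}X_0$ thus produces at least $N$ jumps on average. The mean number of jumps is $\Gamma\int\langle P_e\rangle dt\le\Gamma T(N)$, which proves Eq. (3).

## S3 Derivation of the speed limit

The definition of $w$ gives $\ln x\le w(1+x)$ for all $x>0$, with equality at $x=1/w$. Work in the finite-dimensional sector $n+m=N$, and let $\mathcal L$ be the generator in Eq. (1). For a positive definite $X=\sum_ix_i|i\rangle\langle i|$, the Hamiltonian does not contribute to $\mathrm{tr}[\mathcal L(X)\ln X]$. Therefore

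$$\begin{aligned}\mathrm{tr}[\mathcal L(X)\ln X]&=\Gamma\sum_{ij}|\langle j|\sigma_-|i\rangle|^2\,x_i\ln\frac{x_j}{x_i}\\&\le w\Gamma\sum_{ij}|\langle j|\sigma_-|i\rangle|^2(x_i+x_j)=w\Gamma\,\mathrm{tr}X .\end{aligned}\tag{S6}$$

The last step uses $\sigma_+\sigma_-+\sigma_-\sigma_+=1$. The qubit thus removes entropy at a rate of at most $w\Gamma$.

To bound the mean completion time, let $Q=1-|f_N\rangle\langle f_N|$, $\tilde\rho=Q\rho Q$ and $u=\mathrm{tr}\tilde\rho=1-P_f$. Since $[H,Q]=0$ and $\sigma_-|f_N\rangle=0$,

$$\dot{\tilde\rho}=Q\mathcal L(\tilde\rho)Q,\qquad \langle f_N|\mathcal L(\tilde\rho)|f_N\rangle=-\dot u,\qquad \mathcal L(|f_N\rangle\langle f_N|)=0 .$$

Suppose first that $\tilde\rho(0)$ is positive definite on the range of $Q$. It remains so, since $\tilde\rho(t)\ge e^{Kt}\tilde\rho(0)e^{K^\dagger t}$. Apply Eq. (S6) to $X=\tilde\rho+\xi u|f_N\rangle\langle f_N|$ with a constant $\xi>0$:

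$$\mathrm{tr}[\dot{\tilde\rho}\ln\tilde\rho]-\dot u\ln(\xi u)\le w\Gamma(1+\xi)u .$$

With $\Phi=u\ln u-\mathrm{tr}[\tilde\rho\ln\tilde\rho]$, the left side equals $-\dot\Phi-\dot u\ln\xi$. Integration gives

$$\Phi(0)-\Phi(t)+[u(0)-u(t)]\ln\xi\le w\Gamma(1+\xi)\int_0^tu\,dt' . \tag{S7}$$

Both sides are continuous in the initial state, so positive definiteness can be dropped.

Now take the uniform mixture of the $N$ inputs $|n,N-n\rangle$ with $n\ge1$. Then $u(0)=1$ and $\Phi(0)=\ln N$. Also $0\le\Phi(t)\le u(t)\ln\mathrm{tr}\,Q$, which tends to zero. Hence

$$T(N)\ge\frac{\ln(\xi N)}{(1+\xi)\,w\Gamma}. \tag{S8}$$

Choosing $\xi=1/\ln N$ gives Eq. (4). Properties 1 and 2 were not used.

## S4 Erasure with state-independent timing

### S4.1 Compression step

For integers $q>p\ge1$, consider the space $(|g\rangle\otimes\mathbb C^q)\oplus(|e\rangle\otimes\mathbb C^p)$. Let $|\chi_1\rangle,\dots,|\chi_{p+q}\rangle$ be the discrete Fourier transform of its standard basis, and set

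$$h=\lambda\sum_{a=1}^{p+q}a\,|\chi_a\rangle\langle\chi_a| .$$

With this Hamiltonian, a jump at time $\tau$ maps $\mathbb C^q$ to $\mathbb C^p$ through the Kraus operator $B(\tau)=\sqrt\Gamma\,\langle e|e^{K\tau}|g\rangle$.

The spectrum of $h$ is nondegenerate, and $\langle\chi_a|P_e|\chi_a\rangle=\theta:=p/(p+q)$ for all $a$. There is therefore a Hermitian $Y$ with $i[h,Y]=\Gamma(P_e-\theta)$ whose norm $\zeta$ is proportional to $\Gamma/\lambda$. It satisfies

$$K^\dagger(1+Y)+(1+Y)K=-\Gamma\theta-\tfrac\Gamma2\{P_e,Y\}\le-\Gamma(\theta-\zeta).$$

For $\zeta<\theta$, integrating along the no-jump evolution of any unit vector $\psi$ gives

$$\int_0^\infty\|e^{Kt}\psi\|^2dt\le\frac{1+\zeta}{\Gamma(\theta-\zeta)}. \tag{S9}$$

So for any $\delta>0$ and large enough $\lambda$, the mean time to the jump is at most $(1+\delta)(1+q/p)/\Gamma$ for every input.

### S4.2 Singlet encoding

A *round* applies this step to each factor of $(\mathbb C^q)^{\otimes k}$ in turn, where $k$ is a multiple of $q$. For waiting times $\tau_1,\dots,\tau_k$, its Kraus operator is $B(\tau_1)\otimes\cdots\otimes B(\tau_k)$, with output space $(\mathbb C^p)^{\otimes k}$.

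Let $\mathcal S_{q,k}\subset(\mathbb C^q)^{\otimes k}$ be the subspace of SU($q$) singlets. It is spanned by products of $k/q$ totally antisymmetric $q$-fold tensors, with the factors permuted arbitrarily. We use two standard facts [17]. For every $q\times q$ matrix $F$,

$$F^{\otimes k}\big|_{\mathcal S_{q,k}}=(\det F)^{k/q},\qquad\text{and}\qquad \dim\mathcal S_{q,k}=k!\prod_{i=0}^{q-1}\frac{i!}{(k/q+i)!}. \tag{S10}$$

By Stirling's formula, $\ln\dim\mathcal S_{q,k}=k\ln q-O(\ln k)$ at fixed $q$.

The *eraser* consists of $R$ rounds with parameters $(q,p)$, followed by one round with parameters $(2,1)$. The states $|\phi_0\rangle,\dots,|\phi_{d-1}\rangle$ are chosen in the singlet space of the first round. The output space of each round is identified with a subspace of the singlet space of the next. Each round uses the smallest $k$ that makes this possible. The final output space is one-dimensional.

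Let $E(t)\,dt$ be the positive operator on $\mathrm{span}\{|\phi_x\rangle\}$ that gives the probability for the eraser to finish in $[t,t+dt]$. Its Laplace transform is the integral of $e^{-z\sum\tau}\mathcal B^\dagger\mathcal B$ over all waiting times, where $\mathcal B$ is the product of the Kraus operators of all rounds. Integrating over the last round gives $F(z)^{\otimes k}$, with

$$F(z)=\int_0^\infty e^{-z\tau}B(\tau)^\dagger B(\tau)\,d\tau .$$

That round receives only singlets, so by Eq. (S10) this factor is a scalar. The same argument then applies to the preceding round, and so on back to the first. The Laplace transform is thus a multiple of the identity for every $z\ge0$. By uniqueness of Laplace transforms,

$$E(t)=\pi(t)\,\mathbb 1 \tag{S11}$$

for a scalar probability density $\pi$.

The eraser does not act on the modes. Let $\varrho$ be the joint state of memory and modes at its start. The unnormalized state of the modes for completion at time $t$ is then $\mathrm{tr}_A[E(t)\varrho]=\pi(t)\,\mathrm{tr}_A\varrho$. The part that is still unfinished has the mode state $(1-\int_0^t\pi)\,\mathrm{tr}_A\varrho$.

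### S4.3 Mean duration

Fix $q>p\ge2$ and $R$, put $\beta=\ln p/\ln q<1$, and let $d\to\infty$. Round $r$ receives a space of dimension $D_r$, with $D_1=d$. It needs $k_r=(1+o(1))\ln D_r/\ln q$ jumps and leaves $D_{r+1}=p^{k_r}$. Hence $\ln D_{r+1}=(\beta^r+o(1))\ln d$, and

$$\sum_{r=1}^Rk_r\le\frac{(1+o(1))\ln d}{(1-\beta)\ln q}=\frac{(1+o(1))\ln d}{\ln(q/p)} .$$

The last round needs $(\beta^R+o(1))\log_2d$ jumps. By Eq. (S9), the mean erasure time obeys

$$\Gamma t_{\rm er}\le(1+\delta)\left[\frac{1+q/p}{\ln(q/p)}+\frac{3\beta^R}{\ln2}+o(1)\right]\ln d .$$

The first term in the bracket tends to $1/w$ as $q/p\to1/w$. Given $\epsilon$, choose $q/p$ close to $1/w$ and $\delta$ small, then $R$ large, then $d$ large. This gives

$$6+\Gamma t_{\rm er}\le(1+\epsilon)\frac{\ln d}{w}. \tag{S12}$$

All these choices depend on $\epsilon$ alone.

## S5 The optimal link: dynamics and work extraction

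### S5.1 Hamiltonian

Let $\ell=\lceil\log_d(N+1)\rceil$. For $0\le j<\ell$, define $W_j$ by Eq. (7) on $n<d^\ell$, and as zero on larger $n$. It conserves $n+m$. It is an isometry on $n<d^\ell$: the $j$th digit of the new battery occupation is $m_j+n_j \bmod d$, so the recorded $m_j$ determines $n_j$ and hence the input. We modify $W_0$ by setting it to zero on $n=0$.

Arrange the following *stages* in a cycle: transfer $W_0$, the compression steps of an eraser, transfer $W_1$, another eraser, and so on through $W_{\ell-1}$ and its eraser. Give each stage $s$ its own input register $A_s$, and let the memory be $A=\bigoplus_sA_s$. The output space of stage $s$ is a subspace of $A_{s+1}$.

- A transfer stage has a one-dimensional $A_s$ and the Hamiltonian $\frac\Gamma4(\sigma_+W_j+\mathrm{h.c.})$. This is the EP of Sec. S1.
- The $i$th compression stage of a round has $A_s=(\mathbb C^p)^{\otimes(i-1)}\otimes(\mathbb C^q)^{\otimes(k-i+1)}$. Its Hamiltonian is $h$, acting on the qubit and the $i$th factor.

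The last eraser returns to $A_0$, which is spanned by $|0\rangle_A$.

The Hamiltonian of stage $s$ is supported on $(|g\rangle\otimes A_s)\oplus(|e\rangle\otimes A_{s+1})$, tensored with the modes. These spaces are mutually orthogonal. We take $H$ to be the direct sum of the stage Hamiltonians. Between jumps the state stays within one stage, and each jump starts the next. The states $|f_M\rangle$ are annihilated by $H$, because $W_0$ vanishes on $n=0$.

The norm of $H$ is the largest norm of a stage and does not depend on $N$. The memory dimension is $\ell$ times a constant.

### S5.2 Exact dynamics

Let $\rho$ be the initial two-mode state. Let $\Pi_0$ project on $n=0$, and put $\Pi=1-\Pi_0$. Define

$$\rho^{(0)}=\Pi\rho\Pi,\qquad \rho^{(j+1)}=\mathrm{tr}_A\big[W_j\rho^{(j)}W_j^\dagger\big].$$

The component $n=0$ never evolves. For the other component, we claim that transfer $j$ starts at a random time whose distribution $\mu_j$ is independent of $\rho$, and that the modes are then in $\rho^{(j)}$ whatever that time is.

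The claim is clear for $j=0$. Suppose it holds for $j$. By Sec. S1, the next jump has the state-independent density $\Gamma|b|^2$ and leaves $W_j\rho^{(j)}W_j^\dagger$. By Eq. (S11), the eraser then has a state-independent duration. The modes are in $\rho^{(j+1)}$ both while it runs and when it ends. This proves the claim for $j+1$.

Within transfer $j$, tracing out the qubit and memory gives $\rho^{(j)}$ with weight $|c|^2$ and $\rho^{(j+1)}$ with weight $|b|^2$. Summing over all stages gives the exact two-mode state

$$\rho_{12}(t)=\Pi_0\rho\Pi_0+c(t)\big(\Pi\rho\Pi_0+\Pi_0\rho\Pi\big)+\rho^{(0)}+\sum_{j=0}^{\ell-1}P_j(t)\big[\rho^{(j+1)}-\rho^{(j)}\big], \tag{S13}$$

where

$$c(t)=\Big(1+\frac{\Gamma t}4\Big)e^{-\Gamma t/4},\qquad P_j(t)=\int_{[0,t]}\mu_j(dt')\,\big[1-c(t-t')^2\big].$$

Each $P_j$ is independent of $\rho$ and increases from 0 to 1.

*No backflow.* Each $W_j$ maps Fock states injectively to basis states with at least as many quanta in the battery. The probability of $\hat n_2\ge m$ is therefore no smaller in $\rho^{(j+1)}$ than in $\rho^{(j)}$. The term proportional to $c(t)$ does not contribute to battery observables. Property 1 follows from Eq. (S13).

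*No back-action.* The map (7) sets digit $j$ of the charger to zero and transfers its content isometrically to the battery and memory. It acts as the identity on the charger's other digits. The charger marginal of $\rho^{(j+1)}$ is therefore obtained from that of $\rho^{(j)}$ by tracing out digit $j$ and replacing it with $|0\rangle$. The projectors $\Pi$ and $\Pi_0$ act on the charger alone. So the charger marginal of every term in Eq. (S13) is determined by that of $\rho$, which is property 2.

*Completion.* After the last eraser, the charger is empty and the memory is back in $|0\rangle_A$. This is property 3, and

$$T(N)\le\ell\,(6/\Gamma+t_{\rm er}).$$

Together with Eq. (S12) and $\ell\le\log_dN+1$, this proves Eq. (5). Equation (6) follows from Eqs. (4) and (5).

For $d=2$, a single round with $(q,p,k)=(2,1,4)$ suffices, since $\dim\mathcal S_{2,4}=2$. Each digit then uses $1+16+8+4+2=31$ memory levels. With $\delta=1/12$, its mean duration is at most $(6+4\times3.25)/\Gamma=19/\Gamma$.

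### S5.3 Final state and work extraction

If the battery starts empty, it holds $n\bmod d^j$ quanta before transfer $j$, so $m_j=0$. The memory state $|\phi_0\rangle$ factors out at every step. The full sequence is then the coherent map $|n,0\rangle\mapsto|0,n\rangle$ on $n\ge1$, and Eq. (S13) tends to Eq. (8).

No link with property 3 can also transfer the coherence with the vacuum. Since $L|f_0\rangle=0$, only the zero-jump term of Eq. (S1) contributes to $\langle f_M|\rho(t)|f_0\rangle$. That term cannot carry $|M,0\rangle$ to $|f_M\rangle$ for $M\geq1$.

For a pure input with vacuum probability $p_0$, the state (8) has eigenvalues $p_0$ and $1-p_0$. The best unitary discharge thus leaves $\min(p_0,1-p_0)$ quanta. For a coherent input $|\alpha\rangle$ with $\bar n=|\alpha|^2$, in the limit $N\to\infty$, Eq. (8) gives $\langle\hat n_2\rangle=\bar n$ and $\langle a_2\rangle=\alpha(1-e^{-\bar n})$. A displacement by $-\alpha$ leaves

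$$\langle(a_2-\alpha)^\dagger(a_2-\alpha)\rangle=2\bar ne^{-\bar n}.$$

## S6 Comparison with the trapped-ion experiment

### S6.1 Limits of the interference scheme

We use the notation of Ref. [5]: sideband couplings $g_1,g_2$, coherent coupling $J=g_1g_2/\Gamma$, drive $\Omega$, and damping rates $\gamma_C=g_1^2/2\Gamma$ and $\gamma_B=g_2^2/2\Gamma$.

In the full undriven model, the input $|g,0,m\rangle$ gives $\langle\hat n_1\rangle=J^2mt^2/4+O(t^3)$. The qubit-mediated amplitude starts only at order $t^2$ and cannot cancel this term. The effect is small for the experimental parameters, but properties 1 and 2 fail at every finite $\Gamma$.

In the adiabatic model at the EP, $\gamma_C=\gamma_B=\gamma$, an empty battery receives the fraction $4\gamma^2t^2e^{-2\gamma t}$ of a preloaded charge. This fraction peaks at $4e^{-2}\approx0.54$ and then decays to zero.

With the drive on, the steady amplitudes are $\alpha_C=-2i\Omega\Gamma/g_1^2$ and $\alpha_B=4i\Omega\Gamma/(g_1g_2)$, up to a common phase. Let $p_e$ be the qubit's excited population and $\bar n=|\alpha_B|^2$. The qubit emits indefinitely at the rate

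$$\Gamma p_e=\frac{|g_1\alpha_C+g_2\alpha_B|^2}{\Gamma}=\frac{4\Omega^2\Gamma}{g_1^2}=\frac{\gamma_B\bar n}2 .$$

The relaxation time is thus at least $1/\gamma_B=\bar n/(2p_e\Gamma)$, and the elimination requires $p_e\ll1$. The reported values $\Omega/2\pi=0.225$ kHz and $g_1/2\pi=5$ kHz give $1/\gamma_B\approx62\,\bar n/\Gamma$.

### S6.2 Parameter estimate for a single-tone link

Let $\omega_0$ be the qubit frequency and $\omega_C,\omega_B$ the mode frequencies. In the Lamb–Dicke and rotating-wave approximations, a tone at $\omega_0-\omega_C+\omega_B$ gives the Hamiltonian of Sec. S2.1 with

$$g_{nm}=g_0\sqrt{n(m+1)},\qquad g_0=\eta_1\eta_2\Omega_c ,$$

where $\Omega_c$ is the carrier Rabi frequency. The reported Lamb–Dicke parameters $\eta_{1,2}$ are 0.0505 and 0.0378. With $\Omega_c/2\pi=100$ kHz, they give $g_0/2\pi\approx0.19$ kHz.

For $n+m\le4$ we have $g_{nm}^2\le6g_0^2$. If the tunable decay rate is set to $\Gamma/2\pi=1.2$ kHz, the condition of Sec. S2.1 holds for $|\Delta|/2\pi\le0.37$ kHz. On resonance, Eq. (S4) gives the mean transfer time from $|4,0\rangle$ as

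$$\frac{5\Gamma}{6g_0^2}+\frac8\Gamma\approx5.5\ \text{ms}.$$

This estimate assumes a compensated light shift and neglects off-resonant excitation, recoil and motional heating.
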